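\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}

\begin{document}

\begin{center}\Large\bf
Universality for generalized Gaussian quadrature\\ at a singular endpoint
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the large $n$ behavior of $n$-point Gaussian quadrature rules for M\"untz systems on $(0,1)$, such as the rule of Ma, Rokhlin and Wandzura that is exact for $x^k$ and $x^k\log x$, $k<n$. When the exponents form one arithmetic progression, the nodes come from orthogonal polynomials and their asymptotics are classical. We treat a class of exponents that includes finite unions of progressions with a common difference. We obtain uniform asymptotic formulas for the nodes and weights. We also prove that the rule has a scaling limit at the singular endpoint, which depends on the weight function only through its exponent there. For the logarithmic rule this limit differs from the classical Bessel limit. The proof transforms the rule into an ordinary Gauss rule for an unknown signed weight, which is then controlled by counting zeros.
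\end{abstract}

\section{Introduction}

This paper is about the generalized Gaussian quadrature rule
\begin{equation}\label{rule}
\int_0^1u(x)w(x)\,dx=\sum_{j=1}^n w_j\,u(x_j),\qquad
u\in\M_n=\operatorname{span}\{x^{\lambda_0},\dots,x^{\lambda_{2n-1}}\}.
\end{equation}
The exponents $\lambda_0\le\lambda_1\le\cdots$ are real, and an exponent $\lambda$ that occurs $r$ times stands for the functions $x^\lambda\log^ix$, $0\le i<r$. The weight function $w$ is positive and makes these functions integrable. By the Markov--Krein theory of Chebyshev systems \cite{KS}, in the form given in \cite{MRW}, there is exactly one such rule with nodes $0<x_1<\dots<x_n<1$, and its weights $w_j$ are positive. The best known example is the logarithmic rule of Ma, Rokhlin and Wandzura \cite{MRW}, which integrates
\begin{equation}\label{logsystem}
1,\ \log x,\ x,\ x\log x,\ \dots,\ x^{n-1},\ x^{n-1}\log x
\end{equation}
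exactly with respect to Lebesgue measure. Rules of this kind are a standard tool for discretizing singular integral equations, see \cite{BGR,Huy}.

We are interested in the behavior of $x_j$ and $w_j$ as $n\to\infty$. For $\lambda_k=k$, the space $\M_n$ is the space $\Pol_n$ of polynomials of degree less than $2n$, and (\ref{rule}) is the classical Gauss rule for $w$. We denote its nodes and weights by $\hat x_j$ and $\hat w_j$. The $\hat x_j$ are the zeros of an orthogonal polynomial, and their asymptotics are known in great detail \cite{Szego,KMVV,OH}. Any other arithmetic progression of exponents reduces to this case by a substitution.

For other exponents the link with orthogonal polynomials is lost, and the rule is defined only by $2n$ nonlinear equations. Most of the literature concerns their numerical solution \cite{MRW,MC,BGR,Huy,WX}. Huybrechs and Cools \cite{HC} proved error estimates for systems such as (\ref{logsystem}). They also characterized the nodes by an orthogonality property, but with respect to a discrete scalar product that is itself unknown. More is known about M\"untz orthogonal and extremal polynomials. Borwein, Erd\'elyi and Zhang \cite{BEZ} studied the zeros of M\"untz--Legendre polynomials, Lubinsky and Saff \cite{LS} found the limiting zero distribution of $L_p$ extremal M\"untz polynomials, and Stef\'ansson \cite{Stef} obtained strong asymptotics for M\"untz--Legendre polynomials. These zeros, however, are not the nodes of (\ref{rule}). To our knowledge, no asymptotic formula for the individual nodes and weights has been proved beyond arithmetic progressions, not even for (\ref{logsystem}).

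Our aim is to supply such formulas. We work under the conditions
\begin{align}
&\sup_{M\ge1}\Big|\sum_{k=0}^{M-1}(\lambda_k-k)\Big|<\infty,\label{A1}\\
&w(x)=x^\beta h(x),\quad\text{with $h$ positive and Lipschitz continuous on $[0,1]$,}\label{A2}\\
&\beta>-\tfrac12\quad\text{and}\quad\lambda_0+\beta>-\tfrac12.\label{A3}
\end{align}
Condition (\ref{A1}) contains a normalization. Replacing $x$ by a power of $x$ dilates the exponents, and moving a power of $x$ into $w$ translates them. After these two operations, every finite union of arithmetic progressions with a common difference satisfies (\ref{A1}). For example, (\ref{logsystem}) becomes the system with exponents $\frac12,\frac12,\frac52,\frac52,\dots$ and $w(x)=2x^{1/2}$. Condition (\ref{A3}) is more than integrability, for which $-1$ in place of $-\frac12$ would suffice. We do not treat the remaining range.

\medskip
Our first theorem compares the rule with the classical one, uniformly in $j$. Put
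\[
\epsilon_j=\frac{\log^2(j+1)}{j}.
\]

\begin{theorem}\label{T1}
Assume {\rm(\ref{A1})--(\ref{A3})}. Write $x_j=\sin^2(\theta_j/2)$ and $\hat x_j=\sin^2(\hat\theta_j/2)$ with $\theta_j,\hat\theta_j\in(0,\pi)$. There is a constant $C$ such that
\begin{equation}\label{main}
|\theta_j-\hat\theta_j|\le C\,\frac{\epsilon_j}{n},\qquad
\Big|\frac{w_j}{\hat w_j}-1\Big|\le C\epsilon_j,\qquad\text{for all $1\le j\le n$.}
\end{equation}
\end{theorem}

Consecutive $\hat\theta_j$ are at distance of order $1/n$. So the theorem locates the $j$th node to within a vanishing fraction of the local spacing as soon as $j\to\infty$. For Lebesgue measure the result is fully explicit.

\begin{corollary}\label{C1}
Let $\alpha_1,\dots,\alpha_m>-1+\frac1{2m}$ with $\sum\alpha_i>-\frac m2$. Let $X_j$ and $A_j$ be the nodes and weights of the $n$-point Gaussian rule for Lebesgue measure on $(0,1)$ whose exponents are the $2n$ smallest of the numbers $\alpha_i+k$, $k=0,1,\dots$, counted with multiplicity. Put
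\[
\beta=\sum_{i=1}^m\alpha_i+\frac{m-1}2,\qquad \phi_j=\frac{(4j+2\beta-1)\pi}{8n+4\beta+4}.
\]
Then, uniformly for $1\le j\le n$,
\begin{align*}
X_j&=\sin^{2m}\phi_j\,\Big(1+O\Big(\frac{\epsilon_j}{j}\Big)\Big),\\
A_j&=\frac{2\pi m}{2n+\beta+1}\,\sin^{2m-1}\phi_j\,\cos\phi_j\,\Big(1+O\Big(\epsilon_j+\frac1{n+1-j}\Big)\Big).
\end{align*}
\end{corollary}

For the logarithmic rule we have $m=2$ and $\alpha_1=\alpha_2=0$, so that
\[
X_j=\sin^4\Big(\frac{2\pi j}{4n+3}\Big)\Big(1+O\Big(\frac{\log^2(j+1)}{j^2}\Big)\Big).
\]
Already for $n=5$ the leading term gives $0.0053$, $0.0729$, $0.2853$, $0.6215$, $0.9189$, while the nodes are $0.0057$, $0.0734$, $0.2850$, $0.6195$, $0.9158$.

For fixed $j$ the errors in (\ref{main}) are not small. Our second theorem describes this regime.

\begin{theorem}\label{T2}
Assume {\rm(\ref{A1})--(\ref{A3})}. For every $j\ge1$ the limits
\[
\xi_j=\lim_{n\to\infty}n^2x_j,\qquad \omega_j=\lim_{n\to\infty}\frac{n^{2\beta+2}w_j}{h(0)}
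\]
exist and do not depend on $h$. They satisfy $0<\xi_1<\xi_2<\cdots$, $\omega_j>0$, and $2\sqrt{\xi_j}=j_{\beta,j}+O(\epsilon_j)$, where $j_{\beta,j}$ is the $j$th positive zero of the Bessel function $J_\beta$. The series
\[
Z(s)=\sum_{j=1}^\infty\omega_j\xi_j^{-s},\qquad \operatorname{Re}s>\beta+1,
\]
continues analytically to $\mathbb C\setminus\{\beta+1\}$, and it vanishes at every point $-\lambda_k$, at least to the multiplicity of $\lambda_k$.
\end{theorem}

\begin{remark}
For $\lambda_k=k$ this is the classical Bessel limit. If also $\beta=\frac12$, then $\xi_j=(\pi j/2)^2$, $\omega_j=\pi^3j^2/4$ and $Z(s)=\frac{\pi^3}4(\pi/2)^{-2s}\zeta(2s-2)$, which is non-zero at $s=-\frac12$. The logarithmic rule has the same $\beta$, but its function $Z$ vanishes at $-\frac12$. Its endpoint limit is therefore different from the Bessel limit, and the bounds in (\ref{main}) cannot both be improved by a factor $o(1)$ for all fixed $j$. We do not know whether the logarithm in $\epsilon_j$ is needed.
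\end{remark}

The proofs rest on a Volterra operator that maps $\Pol_n$ onto $\M_n$. Integral operators that act on one exponent at a time are familiar in M\"untz theory, see \cite{Gol,BE}. Here (\ref{A1}) gives bounds for a product of $2n$ such operators that are uniform in $n$. By duality, (\ref{rule}) is then exactly the classical Gauss rule for a weight $(1+\eta)w$, where $\eta$ depends on the rule itself.

Two difficulties arise. The first is to bound $\eta$ before the rule is known. We do this with the monotonicity of the nodes in the exponents, an analogue of a property of M\"untz--Legendre zeros \cite{BEZ}. The second is that $\eta$ is not small at distance $n^{-2}$ from the origin, where $1+\eta$ may be negative, so that perturbation theory does not apply directly. We overcome this with a one-sided comparison, which prevents the node polynomial from concentrating at the origin. For Theorem \ref{T2} we pass to entire functions of exponential type, as in Lubinsky's approach to universality \cite{Lub}, and prove that all limit points coincide.

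Section \ref{S2} collects what we need about orthogonal polynomials, and Section \ref{S3} contains the transformation. The two difficulties are dealt with in Sections \ref{S4} and \ref{S5}. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{S6}, and Theorem \ref{T2} in Section \ref{S7}.

\section{Associated orthogonal polynomials}\label{S2}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents and on $w$, and $A\asymp B$ if $A\lesssim B\lesssim A$. We may assume that $n$ is large. The variables $x\in[0,1]$, $\theta\in[0,\pi]$ and $t$ are always related by
\[
x=\sin^2(\theta/2),\qquad t=t(x)=1+n\theta\asymp1+n\sqrt x,
\]
and likewise for letters with primes, hats or indices. The norm of $L^p(w\,dx)$ is $\|\cdot\|_p$.

\subsection{Estimates for the weight $w$}

Let $p_k$ be the orthonormal polynomials for $w$, let $K_n(x,x')=\sum_{k<n}p_k(x)p_k(x')$, and put
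\[
W(x)=\big(\sqrt x+\tfrac1n\big)^{2\beta+1}\big(\sqrt{1-x}+\tfrac1n\big).
\]
Since $\beta>-\frac12$, we have $w(x)\,dx\lesssim W(x)\,d\theta$. With $\hat\theta_0=0$ and $\hat\theta_{n+1}=\pi$, the following estimates hold for $x\in[0,1]$ and $0\le j\le n$:
\begin{align}
&|p_n(x)|\lesssim W(x)^{-1/2},\label{pn}\\
&K_n(x,x)\asymp\frac n{W(x)},\qquad |f(x)|\lesssim\frac n{W(x)}\|f\|_1\quad\text{for }f\in\Pol_n,\label{chr}\\
&\hat\theta_{j+1}-\hat\theta_j\asymp\frac1n,\qquad \hat\theta_j=\frac{j\pi}n+O\Big(\frac1n\Big).\label{zeros}
\end{align}
The bound (\ref{pn}) follows from the Jacobi case and Korous' theorem \cite[Theorems 7.32.2 and 7.1.3]{Szego}. For (\ref{chr}) and the first part of (\ref{zeros}), see \cite[Section 6.3 and Chapter 9]{N1}. For the second part of (\ref{zeros}), Markov's theorem \cite[Theorem 6.12.2]{Szego} places $\hat x_j$ between the $j$th zeros for the Jacobi weights $x^\beta(1-x)^c$ and $x^{\beta+c}$, where $c=\|h'/h\|_\infty$, and \cite[Theorem 8.9.1]{Szego} applies to these. Note that $\hat w_j=1/K_n(\hat x_j,\hat x_j)\asymp W(\hat x_j)/n$.

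\begin{lemma}
For $x,x'\in[0,1]$ we have
\begin{align}
&|K_n(x,x')|\lesssim\frac{n}{\sqrt{W(x)W(x')}\,(1+|t-t'|)},\label{K1}\\
&|K_n(x,\hat x_j)|\lesssim\frac{|p_n(x)|}{\sqrt{W(\hat x_j)}\,|\theta-\hat\theta_j|},\label{K2}\\
&\sqrt{W(x)}\,|p_n(x)|\gtrsim n\min_{1\le j\le n}|\theta-\hat\theta_j|.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $q_{n-1}$ be the orthonormal polynomial for $x(1-x)w(x)$, and put $r_n(x)=x(1-x)q_{n-1}(x)$. Pollard's form of the Christoffel--Darboux formula \cite{Pollard,N2} is
\[
K_n(x,x')=c_np_n(x)p_n(x')+c_n'\,\frac{p_n(x)r_n(x')-r_n(x)p_n(x')}{x-x'},
\]
with bounded sequences $c_n$, $c_n'$. Korous' theorem gives $|r_n(x)|\lesssim W(x)^{-1/2}\sin\theta$. Since $|x-x'|\gtrsim|\theta-\theta'|(\sin\theta+\sin\theta')$, we obtain (\ref{K2}), and also (\ref{K1}) for $|t-t'|\ge1$. For $|t-t'|<1$ we use (\ref{chr}) and the Cauchy--Schwarz inequality. Finally, the Gauss rule and (\ref{K2}) give
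\[
\frac n{W(x)}\lesssim K_n(x,x)=\sum_j\hat w_jK_n(x,\hat x_j)^2\lesssim\frac{p_n(x)^2}{n}\sum_j\frac1{|\theta-\hat\theta_j|^2}.
\]
By (\ref{zeros}) the last sum is comparable to its largest term, and (\ref{lower}) follows.
\end{proof}

\subsection{Perturbation of the weight}

The next lemma is a variant of Korous' argument in which the perturbed weight may change sign.

\begin{lemma}\label{pert}
Let $\rho(t)$ be either $t^{-3/4}$ or $(1+\log t)/t$, and let $\eta$ be a real measurable function with $|\eta(x)|\lesssim\rho(t)$. Suppose that $P=p_n+Q$, with $\deg Q<n$, is orthogonal to all polynomials of degree less than $n$ with respect to $(1+\eta)w$.
\begin{enumerate}
\item[\rm(a)] We have $\|Q\|_2\le\|P\eta\|_2$ and $\|p_n\eta\|_2\lesssim n^{-1/2}$.
\item[\rm(b)] If $1+\eta\gtrsim1$, then $\|Q\|_2\lesssim n^{-1/2}$.
\item[\rm(c)] If $\|Q\|_2\lesssim n^{-1/2}$, then $\sqrt{W(x)}\,|Q(x)|\lesssim\rho(t)(1+\log t)$.
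\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal projection with kernel $K_n$ sends $P$ to $Q$ and $P(1+\eta)$ to $0$. Hence
\begin{equation}\label{inteq}
Q(x)=-\int_0^1K_n(x,x')P(x')\eta(x')w(x')\,dx',
\end{equation}
and $\|Q\|_2\le\|P\eta\|_2$. By (\ref{pn}), $\|p_n\eta\|_2^2\lesssim n^{-1}\int_1^\infty\rho^2dt$. This proves (a). Part (b) follows from (a) and
\[
\int Q^2(1+\eta)w=-\int Qp_n(1+\eta)w=-\int Qp_n\eta w.
\]
In (c) we have $|Q(x)|\le K_n(x,x)^{1/2}\|Q\|_2\lesssim W(x)^{-1/2}$, and so $|P|\lesssim W^{-1/2}$. Inserting this and (\ref{K1}) into (\ref{inteq}), we get
\[
\sqrt{W(x)}\,|Q(x)|\lesssim\int_1^\infty\frac{\rho(t')\,dt'}{1+|t-t'|}\lesssim\rho(t)(1+\log t),
\]
as is seen by splitting the integral at $t/2$ and $2t$.
\end{proof}

\section{The transformation $\Pol_n\to\M_n$}\label{S3}

By (\ref{A1}) and (\ref{A3}) we can fix an integer $L\ge1$ and a real number $b$ such that
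\[
|\lambda_k-k|\le L\ \text{ for all }k,\qquad b<\min(\lambda_0,0),\qquad\sigma:=b+\beta+1>\tfrac12.
\]

\subsection{Transformation of functions}

\begin{lemma}\label{kernel}
There are functions $\kappa_n^\pm\in C^1(0,\infty)$ with
\begin{equation}\label{symbol}
1+\int_0^\infty\kappa_n^\pm(v)e^{-sv}dv=\prod_{k=0}^{2n-1}\Big(\frac{s+k}{s+\lambda_k}\Big)^{\pm1},\qquad\operatorname{Re}s>-b,
\end{equation}
such that
\begin{equation}\label{kappa}
|\kappa_n^\pm(v)|\lesssim e^{-bv},\qquad|(\kappa_n^\pm)'(v)|\lesssim(1+1/v)e^{-bv}.
\end{equation}
As $n\to\infty$, they converge pointwise to functions $\kappa^\pm$.
\end{lemma}

\begin{proof}
Let $a=\min(\lambda_0,0)$ and $\Xi_n(\tau)=\sum_{k<2n}\big((\tau-\lambda_k)_+-(\tau-k)_+\big)$, which vanishes for $\tau\le a$. The terms with $k\le\tau-L$ equal $k-\lambda_k$, those with $k\ge\tau+L$ vanish, and each of the others is at most $L$ in modulus. So $\Xi_n$ is uniformly bounded by (\ref{A1}). Put
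\[
\psi_n(v)=\frac1v\sum_{k<2n}\big(e^{-\lambda_kv}-e^{-kv}\big)=v\int_a^\infty\Xi_n(\tau)e^{-\tau v}d\tau .
\]
By Frullani's integral, the Laplace transform of $\psi_n$ is $\sum_{k<2n}\log\frac{s+k}{s+\lambda_k}$. The second expression shows that $\tilde\psi(v)=e^{av}\psi_n(v)$ satisfies $|\tilde\psi|+|v\tilde\psi'|\lesssim1$.

The $r$-fold convolution $\tilde\psi^{*r}(v)$ is $v^{r-1}$ times the integral of $\prod_i\tilde\psi(vs_i)$ over the simplex $s_1+\dots+s_r=1$, $s_i\ge0$, which has measure $1/(r-1)!$. Therefore
\[
|\tilde\psi^{*r}(v)|+|v(\tilde\psi^{*r})'(v)|\le\frac{C^rv^{r-1}}{(r-1)!}.
\]
Define $\kappa_n^\pm=\sum_{r\ge1}(\pm\psi_n)^{*r}/r!$. Then $e^{av}\kappa_n^\pm(v)$ and $v\,(e^{av}\kappa_n^\pm(v))'$ are $O(e^{2\sqrt{Cv}})$. Since $b<a$, this gives (\ref{kappa}), and (\ref{symbol}) follows by taking Laplace transforms term by term. The functions $\psi_n$ converge pointwise, and the last assertion follows by dominated convergence.
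\end{proof}

We define
\[
(T_n^\pm f)(x)=f(x)+\int_x^1\kappa_n^\pm\Big(\log\frac yx\Big)f(y)\,\frac{dy}y .
\]
These operators multiply the Mellin transform $\int_0^1f(x)x^{s-1}dx$ by the right-hand side of (\ref{symbol}). The Mellin transforms of $\M_n$ are the rational functions $R(s)/\prod_{k<2n}(s+\lambda_k)$ with $\deg R<2n$, and similarly for $\Pol_n$. Hence
\[
T_n^+:\Pol_n\to\M_n\qquad\text{and}\qquad T_n^-:\M_n\to\Pol_n
\]
are inverse to each other. Since $\int_0^y(x/y)^bx^\beta dx=y^{\beta+1}/\sigma$, Fubini's theorem and (\ref{kappa}) give $\|T_n^\pm f\|_1\lesssim\|f\|_1$.

\begin{lemma}\label{nik}
Let $u\in\M_n$ and $f=T_n^-u$. Then
\begin{align}
&(1-x)|f(x)|\lesssim n^{2\beta+2}\|u\|_1,&&0\le x\le1,\label{nik1}\\
&|u(x)|\lesssim n^{2\beta+2}\big(1+(n^2x)^b\big)\|u\|_1,&&0<x\le\tfrac12.\label{nik2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from (\ref{chr}) and $\|f\|_1\lesssim\|u\|_1$. With $x'=\max(x,n^{-2})$, the relation $u=T_n^+f$ gives
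\[
|u(x)|\lesssim|f(x)|+x^b\int_x^{x'}|f(y)|y^{-b-1}dy+x^b(x')^{-\sigma}\|f\|_1 .
\]
The second bound follows from this, from (\ref{nik1}) and from $b<0$.
\end{proof}

\subsection{Transformation of measures}

For a signed measure $E$ on $(0,1)$ with $\int x^bd|E|<\infty$, and for $f$ in $\Pol_n$ or $\M_n$, we have
\begin{equation}\label{dual}
\int T_n^\pm f\,dE=\int f\,dE+\int_0^1fg^\pm dy,\qquad
g^\pm(y)=\frac1y\int_{(0,y)}\kappa_n^\pm\Big(\log\frac yx\Big)dE(x).
\end{equation}
When $E$ is the error of a quadrature rule, it oscillates, and this makes $g^\pm$ small.

\begin{lemma}\label{saw}
Let $E=\varphi w\,dx-\nu$, where $\nu$ is a positive measure on $(0,1)$ with finite support, and $\varphi$ is a positive bounded function with $\varphi(x)\le2\varphi(y)$ for $x\le y$. Let $c\in\{0,\lambda_0\}$ and suppose that $G(x)=\int_{(0,x)}z^c\,dE(z)$ satisfies
\begin{equation}\label{Gbound}
|G(x)|\le A\,\varphi(x)\,\frac{x^{c+\beta+1}}{t(x)},\qquad0<x<1.
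\end{equation}
Then, with a constant that is independent of $\varphi$ and $\nu$,
\[
|g^\pm(y)|\lesssim(1+A)\,\frac{1+\log t(y)}{t(y)}\,\varphi(y)w(y).
\]
\end{lemma}

\begin{proof}
Write $t=t(y)$ and $y'=ye^{-1/t}$. Since $\nu=\varphi w\,dx-E$, we have
\[
\int_{[y',y)}z^cd|E|\le2\int_{y'}^yz^c\varphi w\,dz+|G(y)|+|G(y')|\lesssim(1+A)\varphi(y)\frac{y^{c+\beta+1}}t.
\]
So $[y',y)$ contributes $O((1+A)\varphi(y)y^\beta/t)$ to $g^\pm(y)$.

On $(0,y')$ we write $dE=x^{-c}dG$ and integrate by parts. The boundary term at $0$ vanishes, and the one at $y'$ is $O(A\varphi(y)y^\beta/t)$. In the remaining integral we put $x=ye^{-v}$, so that $t(x)\gtrsim te^{-v/2}$. By (\ref{kappa}) and (\ref{Gbound}), its contribution is at most a constant times
\[
\frac{A\varphi(y)y^\beta}t\int_{1/t}^\infty\Big(1+\frac1v\Big)e^{-(\sigma-1/2)v}dv\lesssim A\varphi(y)y^\beta\,\frac{1+\log t}t.\qedhere
\]
\end{proof}

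\section{The transformed weight}\label{S4}

From now on $\nu=\sum_jw_j\delta_{x_j}$ and $E=w\,dx-\nu$, so that $E$ annihilates $\M_n$.

A non-zero element of a M\"untz space of dimension $d$ has at most $d-1$ zeros in $(0,\infty)$, counted with multiplicity \cite{KS}. It follows that, given at most $d-1$ points with multiplicities, the space contains a function with exactly these zeros. (With fewer than $d-1$ points one works in a smaller M\"untz space.) We use this repeatedly.

\subsection{Monotonicity in the exponents}

\begin{lemma}\label{mono}
Consider rules {\rm(\ref{rule})} for the weight $w$ and arbitrary non-decreasing exponents greater than $-\beta-1$.
\begin{enumerate}
\item[\rm(a)] Each node $x_j$ is a non-decreasing function of the exponents.
\item[\rm(b)] The nodes $x_j''$ of the $(n-L)$-point rule for $\lambda_{2L},\dots,\lambda_{2n-1}$ satisfy $x_j''\le x_{j+L}$.
\end{enumerate}
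\end{lemma}

\begin{proof}
(a) Put $\mathcal E(s)=\int x^sdE$ for $s>-\beta-1$. Every M\"untz space of dimension $2n+1$ contains a non-zero function $u\ge0$ that vanishes at all nodes, and $\int u\,dE>0$. So the zeros of $\mathcal E$ are exactly the $2n$ exponents, with multiplicity. Also $\mathcal E(s)>0$ for large $s$, because $x_n<1$.

We can raise the exponents one at a time, starting with the largest. So it suffices to replace one $\lambda_k$ by $\lambda_k'>\lambda_k$ without disturbing the order. Let $\nu_1$ and $\mathcal E_1$ belong to the new rule. On $(\lambda_k,\lambda_k')$ the function $\mathcal E$ has sign $(-1)^{2n-1-k}$ and $\mathcal E_1$ has the opposite sign. Hence
\[
D(s)=\mathcal E(s)-\mathcal E_1(s)=\int x^sd(\nu_1-\nu)
\]
has sign $(-1)^{2n-1-k}$ there. It is an exponential sum with at most $2n$ terms and with the $2n-1$ zeros $\lambda_i$, $i\ne k$. By Descartes' rule of signs it has no other real zeros, and it has exactly $2n$ terms, with alternating signs. Thus the nodes of the two rules interlace strictly. Since $2n-1-k$ zeros of $D$ lie to the right of $(\lambda_k,\lambda_k')$, we have $D(s)>0$ for large $s$. So the largest node belongs to $\nu_1$, and (a) follows.

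(b) Call the smaller rule $\nu''$. Suppose that $x_{j+L}<x^*<x_j''$, where $x^*$ is not a node of either rule. Let $u$ have a simple zero at $x^*$, and double zeros at the nodes of $\nu''$ below $x^*$ and at the nodes of $\nu$ above $x^*$. These are at most $2(n-L)-1$ zeros, so we can take $u$ in the smaller space, with $(x-x^*)u(x)\ge0$. Above $x^*$ the rule $\nu''$ has more nodes than $\nu$. Hence $\int u\,d\nu\le0<\int u\,d\nu''$, although both rules are exact for $u$.
\end{proof}

\begin{lemma}\label{rough}
For $1\le j\le n$ we have $\theta_j=j\pi/n+O(1/n)$ and $x_j\asymp j^2/n^2$.
\end{lemma}

\begin{proof}
We have $\lambda_k\le k+L\le\lambda_{k+2L}$, and the nodes for the exponents $k+L$ are the classical Gauss nodes for $x^Lw$. By Lemma \ref{mono}, $x_j$ is at most the $j$th node of the $n$-point classical rule for $x^Lw$. For $j>L$ it is at least the $(j-L)$th node of the $(n-L)$-point classical rule. Now (\ref{zeros}), applied to $x^Lw$, gives the first assertion.

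It remains to show that $x_1\gtrsim n^{-2}$. Let $u\in\M_n$ have a simple zero at $x_1$ and double zeros at the other nodes. Then $\int uw=0$, so that $\int_0^{x_1}|u|w=\frac12\|u\|_1$. If $x_1\le n^{-2}$, then (\ref{nik2}) yields $1\lesssim(n^2x_1)^\sigma$.
\end{proof}

\subsection{Reduction to a classical Gauss rule}

\begin{proposition}\label{reduce}
There is a function $\eta$ with $|\eta(x)|\lesssim(1+\log t)/t$ such that
\begin{equation}\label{gauss}
\sum_{j=1}^nw_jf(x_j)=\int_0^1f(1+\eta)w\,dx,\qquad f\in\Pol_n.
\end{equation}
Moreover, $w_j\lesssim W(x_j)/n$.
\end{proposition}

\begin{proof}
Let $G(x)=\int_{(0,x)}z^{\lambda_0}dE(z)$, so that $G(0)=G(1)=0$. Integration by parts gives $\int_0^1(x^{-\lambda_0}u)'G\,dx=0$ for $u\in\M_n$. These derivatives form a M\"untz space of dimension $2n-1$, so $G$ changes sign at least $2n-1$ times.

On the other hand, $G$ is positive on $(0,x_1)$, negative on $(x_n,1)$, and increasing between consecutive nodes. It must therefore change sign at every node and once in every interval $(x_j,x_{j+1})$, $1\le j<n$. With $x_0=0$ and $x_{n+1}=1$, it follows that
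\begin{equation}\label{cms}
|G(x)|\le\int_{x_j}^{x_{j+1}}z^{\lambda_0}w(z)\,dz,\qquad x_j<x\le x_{j+1},\quad0\le j\le n.
\end{equation}
By Lemma \ref{rough}, this is $O(x^{\lambda_0+\beta+1}/t)$ when $j\ge1$. For $x\le x_1$ the same bound holds, since $G(x)=\int_0^xz^{\lambda_0}w\,dz$ and $t\lesssim1$. So Lemma \ref{saw} applies with $\varphi=1$. For $f\in\Pol_n$ we have $\int T_n^+f\,dE=0$, and (\ref{dual}) gives (\ref{gauss}) with $\eta=g^+/w$.

The jump of $G$ at $x_j$ is $-w_jx_j^{\lambda_0}$, so the bound for $w_j$ follows from (\ref{cms}) and Lemma \ref{rough}.
\end{proof}

\section{Upper bound for the nodes}\label{S5}

Lemma \ref{pert}(b) cannot be applied to (\ref{gauss}), since we have no positive lower bound for $1+\eta$ near the origin. The following one-sided estimate will take its place. To prove it, we apply the inverse transformation to the classical rule for a positive weight with a small jump.

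\begin{proposition}\label{barrier}
There is $j_0$, independent of $n$, such that $\theta_j<\hat\theta_j+j^{-1/2}/n$ for $j_0\le j\le n$.
\end{proposition}

\begin{proof}
Let $x^*$ correspond to $\theta^*=\hat\theta_j+j^{-1/2}/n$. By (\ref{zeros}), if $j_0$ is large then $\theta^*<\pi$, and $\hat\theta_j$ is the nearest to $\theta^*$ of all $\hat\theta_i$. Let $R>0$ be a constant, to be fixed below, and suppose that $R(t^*)^{-3/4}<1$. Put
\[
\varphi_0(x)=\frac1{1+Rt^{-3/4}},\qquad
\varphi(x)=\begin{cases}\varphi_0(x),&x<x^*,\\ 1+Rt^{-3/4},&x\ge x^*.\end{cases}
\]
The function $\varphi_0$ is increasing, $\varphi_0\le\varphi\le4\varphi_0$, and $\varphi(x)\le2\varphi(y)$ for $x\le y$. Also
\begin{equation}\label{temper}
\varphi(x')\le4\varphi(x)(1+|t-t'|)^{3/4}.
\end{equation}
Let $\tilde\nu$ be the classical Gauss rule for $\varphi w$, with nodes $\tilde x_i$, and let $\tilde E=\varphi w\,dx-\tilde\nu$.

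\medskip
\emph{Transformation of $\tilde E$.} In this step the implied constants do not depend on $R$. The Chebyshev--Markov--Stieltjes inequalities \cite[Section 2.5]{Akh} give $|\tilde E((0,x))|\le\int q^2\varphi w$ for every polynomial $q$ of degree less than $n$ with $q(x)=1$. We take $q=K_n(x,\cdot)/K_n(x,x)$ and use (\ref{chr}), (\ref{K1}) and (\ref{temper}), to find
\[
|\tilde E((0,x))|\lesssim\frac{W(x)\varphi(x)}n\int_1^\infty\frac{dt'}{(1+|t-t'|)^{5/4}}\lesssim\frac{W(x)\varphi(x)}n .
\]
The node $\tilde x_1$ is the minimum of $\int xq^2\varphi w\big/\int q^2\varphi w$ over $\deg q<n$. So it is at least a quarter of the first node for $\varphi_0w$, and by Markov's theorem $\tilde x_1\ge\hat x_1/4\gtrsim n^{-2}$.

Hence the last display gives (\ref{Gbound}) for $x\ge\hat x_1/4$, with $c=0$ and $A\lesssim1$. For smaller $x$, (\ref{Gbound}) follows from $\tilde E((0,x))=\int_0^x\varphi w$. By Lemma \ref{saw}, the function $g^-$ that belongs to $\tilde E$ satisfies
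\[
|g^-|\le C_1t^{-3/4}\varphi w,
\]
with $C_1$ independent of $R$. We now fix $R=2C_1$. Since $t^*\asymp j$, our assumption on $R$ holds for large $j_0$. For $0<z<1$ we have $(1+z)(1-z/2)>1$, and so
\begin{equation}\label{signs}
\varphi w+g^-<w\ \text{ on }(0,x^*),\qquad\varphi w+g^->w\ \text{ on }(x^*,1).
\end{equation}

\medskip
\emph{Location of $\tilde x_j$.} For $0\le\tau\le1$, let $p_n+Q_\tau$, with $\deg Q_\tau<n$, be the orthogonal polynomial for the weight $(1+\tau(\varphi-1))w$. We have $|\varphi-1|\le Rt^{-3/4}$ and $\varphi\ge1/(1+R)$. Lemma \ref{pert}(b),(c) and (\ref{lower}) give
\[
\sqrt{W(x^*)}\,|Q_\tau(x^*)|\lesssim j^{-3/4}\log j,\qquad\sqrt{W(x^*)}\,|p_n(x^*)|\gtrsim j^{-1/2}.
\]
For large $j_0$ it follows that $p_n+Q_\tau$ does not vanish at $x^*$ for any $\tau$. Its $j$th zero moves continuously from $\hat x_j<x^*$ to $\tilde x_j$. Hence $\tilde x_j<x^*$.

\medskip
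\emph{Comparison.} Suppose that $x_j\ge x^*$. Then $\nu$ has at most $j-1$ nodes below $x^*$, and $\tilde\nu$ has at most $n-j$ nodes above $x^*$. Choose a non-zero $u\in\M_n$ with double zeros at these points, a simple zero at $x^*$, and $(x-x^*)u(x)\ge0$. We have $\int T_n^-u\,d\tilde E=0$ and $\int u\,dE=0$. Subtracting these and using (\ref{dual}), we obtain
\[
0=\int_0^1u\,(\varphi w+g^--w)\,dx+\int u\,d\nu-\int u\,d\tilde\nu .
\]
The first integral is positive by (\ref{signs}), while $\int u\,d\nu\ge0\ge\int u\,d\tilde\nu$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Let $P$ be the polynomial with zeros $x_1,\dots,x_n$ and the same leading coefficient as $p_n$, and put $Q=P-p_n$.

\begin{lemma}\label{Q}
For $x\in[0,1]$ we have $\sqrt{W(x)}\,|Q(x)|\lesssim(1+\log t)^2/t$.
\end{lemma}

\begin{proof}
By (\ref{gauss}), $P$ satisfies the hypotheses of Lemma \ref{pert}. Fix $r$ such that $|\eta|\le\frac12$ for $x\ge r/n^2$. Since $\sin(\theta/2)/\theta$ decreases, Proposition \ref{barrier} gives $x_j/\hat x_j\le1+Cj^{-3/2}$ for $j\ge j_0$. By Lemma \ref{rough} this holds for all $j$, with a larger $C$. For $0\le x\le r/n^2$ we therefore have
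\[
|P(x)|\le|p_n(0)|\prod_{j=1}^n\frac{x_j+r/n^2}{\hat x_j}\le|p_n(0)|\prod_{j=1}^\infty\big(1+C'j^{-3/2}\big)\lesssim n^{\beta+1/2}.
\]
Thus $\int_0^{r/n^2}P^2w\lesssim1/n$. Since $\eta$ is bounded, Lemma \ref{pert}(a) now gives
\[
\|Q\|_2\le\|P\eta\|_2\le O(n^{-1/2})+\|p_n\eta\|_2+\tfrac12\|Q\|_2 .
\]
So $\|Q\|_2\lesssim n^{-1/2}$, and Lemma \ref{pert}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For bounded $j$, both estimates follow from Lemma \ref{rough} and the bound $w_j\lesssim W(x_j)/n\asymp\hat w_j$. So we only have to consider large $j$.

Let $I_j$ be the interval $|\theta-\hat\theta_j|\le C_2\epsilon_j/n$. By (\ref{zeros}), (\ref{lower}) and Lemma \ref{Q}, we can choose first $C_2$ and then $j_1>j_0$ so that the following hold for $j\ge j_1$:
\begin{itemize}
\item both $C_2\epsilon_j/n$ and $(j-1)^{-1/2}/n$ are less than $\frac14\min_i(\hat\theta_{i+1}-\hat\theta_i)$;
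\item $|Q|<|p_n|$ at both ends of $I_j$.
\end{itemize}
Then $P$ has a zero in each of the disjoint intervals $I_j,\dots,I_n$, so $I_j$ contains some $\theta_i$ with $i\le j$. By Proposition \ref{barrier}, $\theta_{j-1}$ lies to the left of $I_j$. Hence $\theta_j\in I_j$, which is the first estimate in (\ref{main}).

For the weights, let $j\ge2j_1$ and put $\ell_j=\hat w_jK_n(\cdot,\hat x_j)$. Then $\ell_j(\hat x_j)=1$ and $\|\ell_j\|_2^2=\hat w_j$. By (\ref{K1}) we have $\ell_j^2w\,dx\lesssim\hat w_j(1+|t-\hat t_j|)^{-2}dt$, so (\ref{gauss}) gives
\begin{equation}\label{wsum}
\sum_{i=1}^nw_i\ell_j(x_i)^2=\hat w_j\big(1+O(\epsilon_j)\big).
\end{equation}
For $i\ne j$, the first part of the proof shows that $|\theta_i-\hat\theta_j|\gtrsim|i-j|/n$. Also $w_ip_n(x_i)^2=w_iQ(x_i)^2\lesssim\epsilon_i^2/n$, by Proposition \ref{reduce} and Lemma \ref{Q}. With (\ref{K2}) we get
\[
\sum_{i\ne j}w_i\ell_j(x_i)^2\lesssim\hat w_j\sum_{i\ne j}\frac{\epsilon_i^2}{(i-j)^2}\lesssim\hat w_j\epsilon_j .
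\]

It remains to evaluate $\ell_j(x_j)$. As a function of $\theta\in\mathbb R$, $\ell_j$ is an even trigonometric polynomial of degree less than $n$. By (\ref{K1}) it is $O((1+n|\theta-\hat\theta_j|)^C)$ for some $C$. It equals its convolution with $n\Psi(n\,\cdot)$, where $\Psi$ is a Schwartz function whose Fourier transform is $1$ on $[-1,1]$. Differentiating this convolution gives $d\ell_j/d\theta=O(n)$ on $I_j$. So $\ell_j(x_j)=1+O(\epsilon_j)$, and (\ref{wsum}) yields the second estimate in (\ref{main}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $a_0\le a_1\le\cdots$ be the numbers $\alpha_i+k$. The substitution $u(x)=x^{m-1-\beta}F(x^m)$ turns the rule for $\int_0^1F(X)\,dX$ into (\ref{rule}), with
\[
\lambda_k=ma_k+m-1-\beta,\qquad w(x)=mx^\beta,\qquad X_j=x_j^m,\qquad A_j=w_jx_j^{m-1-\beta}.
\]
The assumptions on the $\alpha_i$ are equivalent to (\ref{A3}). Suppose that $M/m+d_i$ of the first $M$ exponents come from the $i$th progression. Then $d_i=O(1)$ and $\sum d_i=0$, so
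\[
\sum_{k<M}a_k=\frac{M^2}{2m}-\frac M2+\frac Mm\sum_i\alpha_i+O(1).
\]
With our choice of $\beta$ this gives (\ref{A1}).

Put $j^*=\min(j,n+1-j)$. The asymptotics of Jacobi polynomials \cite[Theorem 8.21.13 and (15.3.1)]{Szego} give
\[
\hat\theta_j=2\phi_j+O\Big(\frac1{nj^*}\Big),\qquad
\hat w_j=\frac{2\pi\,w(\hat x_j)\sqrt{\hat x_j(1-\hat x_j)}}{2n+\beta+1}\Big(1+O\Big(\frac1{j^*}\Big)\Big).
\]
We combine these with (\ref{main}), and use $\sin\phi_j\asymp j/n$ and $\cos\phi_j\asymp(n+1-j)/n$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S7}

We pass to the variable $y=n^2x$. This leaves the spaces $\M_n$ and $\Pol_n$ unchanged, and replaces the upper limit in $T_n^\pm$ by $n^2$. Put $\xi_{j,n}=n^2x_j$ and $\omega_{j,n}=n^{2\beta+2}w_j/h(0)$. Then (\ref{rule}) reads
\begin{equation}\label{scaled}
\sum_j\omega_{j,n}u(\xi_{j,n})=\int u\,d\mu_n,\qquad d\mu_n=y^\beta\frac{h(y/n^2)}{h(0)}\,dy\ \text{ on }(0,n^2).
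\end{equation}
By Lemma \ref{rough} and Proposition \ref{reduce}, $\xi_{j,n}\asymp j^2$ and $\omega_{j,n}\lesssim j^{2\beta+1}$. So every sequence of $n$'s has a subsequence along which all $\xi_{j,n}$ and $\omega_{j,n}$ converge. We call any $(\xi_j,\omega_j)_{j\ge1}$ obtained in this way, for any $h$ as in (\ref{A2}), a \emph{limit rule}. It satisfies the same bounds, and $2\sqrt{\xi_j}=j\pi+O(1)$. We shall show that there is only one limit rule.

Let $d\mu=y^\beta dy$ on $(0,\infty)$, and define
\[
T^\pm=I+V^\pm,\qquad(V^\pm f)(y)=\int_y^\infty\kappa^\pm\Big(\log\frac zy\Big)f(z)\,\frac{dz}z .
\]
In this section, implied constants may also depend on the functions under consideration.

\begin{lemma}\label{compact}
Let $u_n\in\M_n$ with $\int|u_n|\,d\mu_n\lesssim1$. Along a subsequence, $u_n$ converges to a function $u\in L^1(\mu)$, locally uniformly on $(0,\infty)$ and in $L^1((0,Y),\mu)$ for every $Y$. Moreover, $u=T^+f$ and $f=T^-u$, where $f\in L^1(\mu)$ is entire and $|f(z^2)|\lesssim e^{4|\operatorname{Im}z|}$.
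\end{lemma}

\begin{proof}
The polynomials $f_n=T_n^-u_n$ are bounded in $L^1(\mu_n)$. By (\ref{nik1}), the trigonometric polynomials $\cos^2(\theta/2)f_n(n^2\sin^2(\theta/2))$ are uniformly bounded on $\mathbb R$. They have degree at most $2n$, so they are $O(e^{2n|\operatorname{Im}\theta|})$ on $\mathbb C$. Putting $\theta=2z/n$ and using Montel's theorem, we find that a subsequence of $f_n$ converges locally uniformly to an entire function $f$ with the stated bound. By Fatou's lemma, $f\in L^1(\mu)$.

In $u_n=T_n^+f_n$, the part of the integral over $z>Y$ is $O(y^bY^{-\sigma})$, uniformly in $n$. Since $\kappa_n^+\to\kappa^+$ in $L^1$ on bounded intervals, we get $u_n\to u=T^+f$ locally uniformly on $(0,\infty)$. By (\ref{nik2}), $|u_n(y)|\lesssim1+y^b$ for $y\le n^2/2$, which gives the convergence in $L^1((0,Y),\mu)$. Fatou's lemma gives $u\in L^1(\mu)$. The same passage to the limit in $f_n=T_n^-u_n$ gives $f=T^-u$.
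\end{proof}

\begin{lemma}\label{exact}
Let $(\xi_j,\omega_j)$ be any limit rule.
\begin{enumerate}
\item[\rm(a)] Let $f$ be entire, with $f(z^2)$ of exponential type less than $4$, and with $|f(y)|\lesssim(1+y)^{-M}$ on $(0,\infty)$ for some $M>\beta+1$. Then $u=T^+f$ satisfies
\[
|u(y)|\lesssim y^b(1+y)^{-M-b},\qquad\sum_j\omega_ju(\xi_j)=\int u\,d\mu .
\]
\item[\rm(b)] Let $u$ be a limit function as in Lemma {\rm\ref{compact}}, for any $h$ and any subsequence. If $u(y)\ge0$ for large $y$, then
\[
\sum_j\omega_ju(r\xi_j)\le r^{-\beta-1}\int u\,d\mu,\qquad0<r<1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use Levitan's periodization, see \cite{Ach}. Let $F(z)=f(z^2)$. By the Paley--Wiener theorem and Poisson summation, $\sum_{l\in\mathbb Z}F(n(\theta/2+\pi l))$ is an even trigonometric polynomial of degree less than $2n$. So it equals $f_n(n^2\sin^2(\theta/2))$ with $f_n\in\Pol_n$. For $\theta\in[0,\pi]$ the terms with $l\ne0$ add up to $O(n^{-2M})$. Hence $|f_n(y)|\lesssim(1+y)^{-M}$ on $[0,n^2]$, and $f_n\to f$ uniformly on bounded intervals.

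By Lemma \ref{kernel}, $u_n=T_n^+f_n$ converges to $u$ locally uniformly on $(0,\infty)$, and $|u_n(y)|\lesssim y^b(1+y)^{-M-b}$. We apply (\ref{scaled}) to $u_n$ and use dominated convergence on both sides.

(b) Put $f_r=f(r\,\cdot)$ and $u_r=u(r\,\cdot)=T^+f_r$. Fix an integer $M>\beta+1$ and let
\[
\chi_\tau(y)=\Big(\frac{\sin\tau\sqrt y}{\tau\sqrt y}\Big)^{2M}.
\]
For small $\tau>0$, part (a) applies to $\chi_\tau f_r$, and
\[
T^+(\chi_\tau f_r)=\chi_\tau u_r+(1-\chi_\tau)V^+f_r+V^+\big((\chi_\tau-1)f_r\big).
\]
Let $\nu_\infty=\sum_j\omega_j\delta_{\xi_j}$. We have $\int_{(0,z)}y^bd(\mu+\nu_\infty)\lesssim z^\sigma$, so by (\ref{kappa}) the operator $V^+$ is bounded from $L^1(\mu)$ to $L^1(\mu+\nu_\infty)$. Thus the last two terms tend to zero in $L^1(\mu+\nu_\infty)$ as $\tau\to0$. It follows that $\int\chi_\tau u_r\,d\nu_\infty\to\int u_r\,d\mu$. Since $u_r(\xi_j)\ge0$ for all but finitely many $j$, Fatou's lemma gives (b).
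\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(\xi_j,\omega_j)$ be a limit rule, and fix $j$. Choose $u_n\ge0$ in $\M_n$ with $u_n(\xi_{j,n})=1$ and with double zeros at the other nodes, so that $\int u_n\,d\mu_n=\omega_{j,n}$. Lemma \ref{compact} gives a continuous limit $v_j\ge0$ with
\begin{equation}\label{vj}
v_j(\xi_j)=1,\qquad v_j(\xi_i)=0\ \ (i\ne j),\qquad0<\int v_j\,d\mu\le\omega_j .
\end{equation}
So in every limit rule the nodes are distinct and the weights are positive.

\medskip
\emph{Uniqueness of the nodes.} Let $(\xi_j',\omega_j')$ be a second limit rule. Suppose that $j$ is the first index with $\xi_j\ne\xi_j'$, say $\xi_j<\xi_j'$. Choose $0<r_0<1$ such that $r_0\xi_j'>\xi_j$, and $r_0\xi_i>\xi_{i-1}$ for $1<i<j$. Along the subsequence that defines the first rule, take $u_n\in\M_n$ with the following $2n-1$ zeros:
\begin{itemize}
\item simple zeros at $r_0\xi_{i,n}$ and $\xi_{i,n}$ for $i<j$;
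\item a simple zero at $\xi_{j,n}$;
\item double zeros at $\xi_{i,n}$ for $i>j$.
\end{itemize}
Normalize so that $\int|u_n|\,d\mu_n=1$ and $u_n\ge0$ to the right of $\xi_{j,n}$. By (\ref{scaled}) we have $\int u_n\,d\mu_n=0$, so at least half of the integral of $|u_n|$ comes from $(0,\xi_{j,n})$. The limit $u$ from Lemma \ref{compact} is therefore not identically zero, and $\int u\,d\mu\le0$ by Fatou's lemma.

The function $u$ is non-negative on $[\xi_j,\infty)$ and on $[r_0\xi_i,\xi_i]$ for $i<j$. Hence $u(r\xi_i')\ge0$ for all $i$ and all $r\in(r_0,1)$. Lemma \ref{exact}(b), applied to the second rule, shows that all these values are zero. Since $\xi_{i+1}'/\xi_i'\to1$, the intervals $(r_0\xi_i',\xi_i')$ cover a half-line. So $u$ vanishes on a half-line, and then so does $f=T^-u$. But $f$ is entire, so $f=0$ and $u=T^+f=0$. This contradiction shows that $\xi_j=\xi_j'$ for all $j$.

\medskip
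\emph{Uniqueness of the weights.} Lemma \ref{exact}(b) and (\ref{vj}) give $\omega_j'v_j(r\xi_j)\le r^{-\beta-1}\omega_j$. Letting $r\to1$ we find $\omega_j'\le\omega_j$, and equality follows by symmetry.

So the limits exist and do not depend on $h$. For $h=1$ we have $n\hat\theta_j\to j_{\beta,j}$ \cite[Theorem 8.1.2]{Szego}, and Theorem \ref{T1} gives $2\sqrt{\xi_j}=j_{\beta,j}+O(\epsilon_j)$.

\medskip
\emph{Continuation of $Z$.} By (\ref{A1}) and Dirichlet's test, the product $\Pi(s)=\prod_{k\ge0}\frac{s+k}{s+\lambda_k}$ converges to a meromorphic function, and $1/(\Pi(s)\Gamma(s))$ is entire with zeros $-\lambda_k$.

Take $f(y)=y^{-a/2}J_a(\sqrt y)$, with $a>0$ so large that $M=\frac a2+\frac14>\beta+1$. Its Mellin transform is $2^{2s-a}\Gamma(s)/\Gamma(a+1-s)$. Put $u=T^+f$ and $S(r)=\sum_j\omega_ju(r\xi_j)$. Letting $n\to\infty$ in (\ref{symbol}), we see that $T^+$ multiplies Mellin transforms by $\Pi(s)$. Hence
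\[
\int_0^\infty S(r)r^{s-1}dr=Z(s)\,\Pi(s)\,\frac{2^{2s-a}\Gamma(s)}{\Gamma(a+1-s)},\qquad\beta+1<\operatorname{Re}s<M.
\]
By Lemma \ref{exact}(a), $S(r)=r^{-\beta-1}\int u\,d\mu$ for $r\le1$, and $S(r)=O(r^{-M})$ for $r\ge1$. So the left-hand side continues analytically to $\operatorname{Re}s<M$, apart from at most a simple pole at $\beta+1$. Solving for $Z(s)$ gives the continuation of $Z$ to this half-plane, together with its zeros at the points $-\lambda_k$. This completes the proof.
\end{proof}

\end{document}
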